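\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\slV}{\mathfrak{sl}(V)}

\begin{document}
\title{Dense Shapes from Barycentric Subdivision\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iterated barycentric subdivision of an $n$-simplex is known to produce a dense set of shapes when $n\le4$, and Schwartz conjectured that it does so for all $n$. We prove two forms of this conjecture in arbitrarily high dimension. First, the $r$-dimensional faces have dense shapes as soon as $n\ge250\,r^2\log r$. In fact every configuration of $n+1$ points in $\R^r$ is then a limit of rescaled simplices of the subdivision. Second, for every $n\ge3$ the $n$-simplices themselves have dense shapes if the barycenters are taken with generic fixed weights close to equal weights. Both proofs use pieces of the subdivision that act as irrational rotations on circles of flags. The original case, $n$-simplices with exactly equal weights, remains open for $n\ge5$.
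\end{abstract}

\section{Introduction}\label{sec:intro}

Barycentric subdivision makes simplices small, and it also distorts them. We are concerned with which distortions can occur when the dimension is large.

{\bf Descendants of a simplex.} Let $n\ge2$ and $N=n+1$, and let $\Delta$ be a nondegenerate simplex in $\R^n$ with ordered vertices $v_1,\dots,v_N$. Each permutation $\sigma$ of $\{1,\dots,N\}$ determines a {\bf child} of $\Delta$, with ordered vertices
\begin{equation}\label{eq:child}
w_k=\frac{v_{\sigma(1)}+\dots+v_{\sigma(k)}}{k},\qquad k=1,\dots,N.
\end{equation}
The children form the barycentric subdivision of $\Delta$. Children, children of children, and so on are the {\bf descendants} of $\Delta$.

{\bf A definition of shape.} A {\bf configuration} is an $N$-tuple of points of a Euclidean space, not all equal. Its {\bf rank} is the dimension of its affine hull. Its {\bf shape} is the matrix of squared distances between its points, taken up to a positive factor. The shapes form a compact space in which those of rank $n$ are open and dense. A {\bf limit shape} of $\Delta$ is a point in the closure of the set of shapes of its descendants.

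{\bf The density conjecture.} B\'ar\'any, Beardon and Carne \cite{BBC} proved that for $n=2$ every shape is a limit shape of every triangle. Schwartz proved the same for $n=3$ in \cite{S3} and for $n=4$ in \cite{S4}, and conjectured it for all $n$. His proof for $n=3$ exhibits a product of subdivision matrices that is conjugate to a multiple of an orthogonal matrix of infinite order. His proof for $n=4$ rests on a sphere covering verified by computer. Each is tied to its dimension, and we know of no earlier result giving dense shapes of dimension five or more.

{\bf Two examples of dense shapes.} The following are special cases of our main result, Theorem \ref{thm:main}. Logarithms are natural.

\medskip\noindent
{\bf Example A.} \emph{Let $r\ge2$ and $n\ge250\,r^2\log r$. For every $n$-simplex, the shapes of the $r$-dimensional faces of its descendants are dense among the shapes of $r$-simplices.}

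\medskip\noindent
{\bf Example B.} \emph{For every $n\ge2$, the vertices of a regular planar $(n+1)$-gon form a limit shape of every $n$-simplex.}
\medskip

Thus every simplex, of whatever dimension, is approximated in shape by iterated barycentric subdivision. The conjecture would allow $n=r$ in Example A. We do not prove that.

{\bf Weighted barycenters.} We do reach $n=r$ after an arbitrarily small change of the rule. Fix positive weights $\lambda=(\lambda_1,\dots,\lambda_N)$, up to a common factor, and replace (\ref{eq:child}) by
\begin{equation}\label{eq:weighted}
w_k=\frac{\lambda_{\sigma(1)}v_{\sigma(1)}+\dots+\lambda_{\sigma(k)}v_{\sigma(k)}}{\lambda_{\sigma(1)}+\dots+\lambda_{\sigma(k)}}.
\end{equation}
The children again subdivide $\Delta$. The same weights are used for every ordered simplex at every generation. Theorem \ref{thm:generic} says that for generic $\lambda$ near equal weights, every shape is a limit shape. In particular, the conjecture cannot be refuted by an obstruction that survives small changes of the weights.

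{\bf Other results on subdivision.} Ordin \cite{Or} extended the density theorem for triangles to a generalized barycentric rule. Butler and Graham \cite{BG} proved it for subdivision by angle bisectors. Density concerns rare descendants, since a randomly chosen sequence of triangles flattens almost surely; see \cite{BBC,DM} and the survey \cite{Wi}.

{\bf Quasiperiodicity.} A circle map is {\bf quasiperiodic} if it is conjugate to an irrational rotation. A closed invariant set that meets a quasiperiodic circle contains it, and this can force the set to be the whole space. Das and Yorke \cite{DY} use this principle for maps of the torus. Dey and Hurtado \cite[Section 5]{DH} use it for Zariski dense subgroups of $\mathrm{SL}(3,\R)$ acting on flags, and Section \ref{sec:flags} contains a version of their argument for semigroups in any dimension. The point specific to barycentric subdivision is that all the required circles are already present in the first generation.

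\section{Theorems obtaining dense shapes from quasiperiodicity}\label{sec:thms}

We first translate the problem into linear algebra.

{\bf The subdivision semigroup.} Let $V$ be the quotient of $\R^N$ by the constant vectors, with the quotient Euclidean structure. Permutations act irreducibly on $V$ by $(P_\sigma x)_k=x_{\sigma(k)}$. Put
\[
(Bx)_k=(x_1+\dots+x_k)/k,\qquad M_\sigma=BP_\sigma .
\]
These stochastic matrices induce invertible maps of $V$, denoted by the same symbols. We call the $M_\sigma$ {\bf letters} and their products {\bf words}. Let $S\subset\GL(V)$ be the semigroup of words. Let $\Sigma$ be the closure in $\mathrm{End}(V)$ of the set of positive multiples of words. It is also a semigroup.

The Gram matrix of a configuration centered at its barycenter is a nonzero positive semidefinite operator $Q$ on $V$, whose rank is that of the configuration. Shapes correspond to such operators up to a positive factor. Passing to a child replaces $Q$ by $M_\sigma QM_\sigma^T$. The same holds for the letters $M_\sigma(\lambda)$ and the semigroup $S(\lambda)$ defined by (\ref{eq:weighted}).

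\begin{theorem}[Main theorem]\label{thm:main}
Let $\Delta$ be any $n$-simplex. Assume that either
\\(i) $r\ge5$ and $n\ge250\,r^2\log r$, or
\\(ii) $2\le r\le\min(n,4)$.
\\Then every shape of rank at most $r$ is a limit shape of $\Delta$ under barycentric subdivision.
\end{theorem}

{\bf Proof of Examples A and B.} Example B is a case of (ii) with $r=2$. For Example A, extend the vertex list of a given $r$-simplex to a configuration of $N$ points in $\R^r$. Approximate its shape by descendants, and take the faces spanned by their first $r+1$ vertices. \qed

\begin{theorem}[Generic weights]\label{thm:generic}
For every $n\ge3$ there are a neighborhood $U$ of the equal weights and a dense $G_\delta$ subset of $U$ on which the closure of $S(\lambda)$ in $\mathrm{PGL}(V)$ contains $\mathrm{PSL}(V)$. For these weights, every shape is a limit shape of every $n$-simplex.
\end{theorem}

Theorem \ref{thm:main} is deduced in Section \ref{sec:main} from the next two propositions. A {\bf flag} is a chain of subspaces $F_1\subset\dots\subset F_{n-1}$ of $V$ with $\dim F_i=i$.

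\begin{proposition}[Minimality]\label{prop:flags}
For every $n\ge2$, every orbit of $S$ in the space of flags is dense.
\end{proposition}

\begin{proposition}[Diagonal limits]\label{prop:diag}
Let $r\ge5$ and $n\ge250\,r^2\log r$. There are an injective linear map $X:\R^r\to V$ and a surjective linear map $Y:V\to\R^r$ such that $XDY\in\Sigma$ for every diagonal matrix $D$ with positive diagonal entries.
\end{proposition}

They are proved in Sections \ref{sec:flags} and \ref{sec:diag}. Theorem \ref{thm:generic} is proved in Section \ref{sec:generic}. The results of \cite{BBC,S3,S4} are needed only for case (ii) of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

{\bf Outline of the proof.} Let $Q_0$ be the Gram operator of $\Delta$, which is positive definite. Let $\mathcal K$ be the closure of $\{cMQ_0M^T:c>0,\ M\in S\}$. Its nonzero elements represent the limit shapes. Call an $r$-dimensional subspace $E\subset V$ {\bf full} if $\mathcal K$ contains every positive semidefinite operator with range in $E$. The full subspaces form a closed $S$-invariant subset of the Grassmannian. By Proposition \ref{prop:flags}, if one subspace is full then all are. So it suffices to find one.

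{\bf Case (i).} Take $X,Y$ from Proposition \ref{prop:diag}. Let $T\subset\GL(r,\R)$ be the semigroup of all products
\begin{equation}\label{eq:prod}
\Phi(D_0,\dots,D_s)=D_0K_1D_1\cdots K_sD_s,\qquad s\ge0,
\end{equation}
where the $D_i$ are positive diagonal and the $K_i$ are invertible matrices of the form $YMX$ with $M\in S$. Since $\Sigma$ is a semigroup, $XAY\in\Sigma$ for every $A\in T$.

{\bf Claim 1:} Every orbit of $T$ on the flags of $\R^r$ is dense.

Let $F,F'$ be flags of $\R^r$, with $F_r=F'_r=\R^r$, and let $Z$ be a right inverse of $Y$. By Proposition \ref{prop:flags} there are words $M_m$ with $M_mXF_i\to ZF'_i$ for $1\le i\le r$. The map $Y$ is injective on $Z(\R^r)$. So $YM_mX$ is invertible for large $m$, and $YM_mXF\to F'$.

{\bf Claim 2:} $T$ has nonempty interior.

Among all maps (\ref{eq:prod}) and all points of their domains, choose one where the differential has the greatest rank. Let $g$ be the value there, and write the image of the differential as $\mathfrak l g$. Varying $D_0$ shows that $\mathfrak l$ contains the diagonal matrices.

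For $g'\in T$, the map $(D,D')\mapsto\Phi(D)g'\Phi(D')$ factors through another map of the form (\ref{eq:prod}). At the chosen point, the image of its differential is
\[
\big(\mathfrak l+(gg')\,\mathfrak l\,(gg')^{-1}\big)\,gg'g .
\]
By maximality $gg'$ normalizes $\mathfrak l$. This includes $g'=I$, so every element of $T$ normalizes $\mathfrak l$. In particular the positive diagonal matrices do, and so $\mathfrak l$ is spanned by matrix units.

The ranges of the rank one elements of $\mathfrak l$ form a nonempty closed $T$-invariant set of lines. By Claim 1 it contains the line through $(1,\dots,1)$. Hence $\mathfrak l$ contains all the matrix units of some column. Now consider the hyperplanes $H$ such that $\mathfrak l$ contains every matrix vanishing on $H$. They form a closed $T$-invariant set, which we have just shown is nonempty. So it contains every hyperplane, and $\mathfrak l$ is the whole matrix space. This proves Claim 2.

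{\bf Claim 3:} $T$ contains every matrix of positive determinant.

This is an instance of a principle of San Martin and Tonelli \cite{ST}, and here it has a short proof. The interior of $T$ is an ideal of $T$. Let $F^0$ be the standard flag. The flags $h^{-1}F^0$ with $h\in\operatorname{int}T$ form an open set, which meets $TF^0$ by Claim 1. So $\operatorname{int}T$ contains an upper triangular matrix. Squaring it and multiplying by a positive diagonal matrix gives a unipotent element of $\operatorname{int}T$.

After a small perturbation this element has a single Jordan block, so it is conjugate to the companion matrix of $(x-1)^r$. Perturb that polynomial to a real polynomial whose roots are distinct roots of unity. We obtain an element of finite order in $\operatorname{int}T$. Thus $T$ contains a neighborhood of $I$, and Claim 3 follows.

The matrix $YQ_0Y^T$ is positive definite. By Claim 3, the operators $(XAY)Q_0(XAY)^T$ with $A\in T$ include all $XQX^T$ with $Q$ positive definite. Therefore $X(\R^r)$ is full.

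{\bf Case (ii).} We use the theorems of \cite{BBC,S3,S4}: \emph{for $r=2,3,4$, the descendants of any $r$-simplex have dense shapes.} It does not matter whether the vertices are ordered in this statement. Indeed, the set of ordered children of a simplex does not depend on its ordering, and every ordered simplex is a child of some simplex.

We may assume $r<n$. Use only permutations that fix $r+2,\dots,N$. Their letters are block triangular. One diagonal block is the subdivision action on the space $V_0$ belonging to the face $v_1,\dots,v_{r+1}$. Its determinant has modulus $\kappa^r$, where
\[
\kappa=((r+1)!)^{-1/r}\ge1/(r+1).
\]
The other diagonal block is a fixed matrix of spectral radius $1/(r+2)<\kappa$.

Take a compact neighborhood of the regular shape among nondegenerate $r$-simplices. Each of its points is sent into its interior by some nonempty word, and by compactness finitely many words suffice. Concatenating them gives an infinite sequence of letters, with partial products $W_t$, such that the $V_0$-blocks of $\kappa^{-t}W_t$ stay in a compact subset of $\GL(V_0)$. The off-diagonal block of $\kappa^{-t}W_t$ is bounded by a geometric series, and the other diagonal block tends to zero.

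So a subsequence converges to $XY\in\Sigma$, where $Y:V\to V_0$ is restriction to the face and $X:V_0\to V$ is injective. As $M$ runs over the words just considered, the shapes $YMQ_0M^TY^T$ are dense. Hence $X(V_0)$ is full. \qed

\section{Proof of Proposition \ref{prop:flags}}\label{sec:flags}

{\bf Outline of the proof.} The {\bf $j$-circle} through a flag $F$ is the set of flags that agree with $F$ except possibly in $F_j$. Step 1 lets us put flags in general position. Step 2 finds, for every $j$, a letter with an irrational rotation at position $j$ of its spectrum. Step 3 shows that a minimal set is a union of $j$-circles for every $j$.

{\bf Step 1: Zariski density.}

\begin{lemma}\label{lem:zariski}
$S$ is Zariski dense in $\GL(V)$.
\end{lemma}

{\bf Proof.} The Zariski closure of $S$ in $\GL(V)$ is a group, so it contains $B$ and all the $P_\sigma$. Let $\mathfrak h$ be its Lie algebra. The eigenvalues of $B$ on $V$ are $1/2,\dots,1/N$. Choose a prime $p$ with $N/2<p\le N$. It occurs in no multiplicative relation among $2,\dots,N$. So the Zariski closure of the powers of $B$ contains the maps that scale only the eigenline of $1/p$. Hence $\mathfrak h$ contains the spectral projection $E=f\otimes\varphi$ onto this line, where
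\[
f_k=\binom{k-1}{p-1},\qquad \varphi(x)=\sum_{k\le p}(-1)^{p-k}\binom{p-1}{k-1}x_k .
\]
If $\tau$ exchanges $k$ and $k+1$, then $\varphi(P_\tau f)$ equals $1-p$ for $k=p-1$, equals $p$ for $k=p$, and equals $1$ otherwise. It is never zero.

Let $V'$ be the smallest $\mathfrak h$-invariant subspace containing $f$. Then $P_\tau V'$ is also $\mathfrak h$-invariant, and it contains $EP_\tau f$, a nonzero multiple of $f$. So $P_\tau V'=V'$ for all these $\tau$, and $V'=V$.

The eigenvalues of $\operatorname{ad}E$ are $0,\pm1$. Splitting $A\in\mathfrak h$ accordingly shows that $AE$ and $EA$ lie in $\mathfrak h$. If $u\otimes\varphi\in\mathfrak h$ and $A\in\mathfrak h$, then
\[
[A,u\otimes\varphi]\,E=\big(Au-\varphi(Af)u\big)\otimes\varphi\in\mathfrak h .
\]
So $\{u:u\otimes\varphi\in\mathfrak h\}$ is $\mathfrak h$-invariant and contains $f$, and therefore equals $V$. The transposed argument gives $f\otimes\psi\in\mathfrak h$ for all $\psi\in V^*$. Finally $[u\otimes\varphi,f\otimes\psi]=u\otimes\psi-\psi(u)E$, so $\mathfrak h=\mathrm{End}(V)$. \qed

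{\bf Step 2: An irrational rotation at every position.}

\begin{lemma}\label{lem:rot}
For each $1\le j\le n-1$ there is a letter $h_j$ with the following property. When its eigenvalues on $V$ are listed by decreasing modulus, those in positions $j$ and $j+1$ are complex conjugates, with arguments $\pm\theta_j$ and $\theta_j/\pi$ irrational. The others are real, and none has the modulus of this pair.
\end{lemma}

{\bf Proof.} If $\sigma$ preserves each set in a partition of $\{1,\dots,N\}$ into intervals, then $M_\sigma$ is block lower triangular on $\R^N$. We use three kinds of interval, and record the \emph{reciprocals} of the eigenvalues of their blocks.

A singleton $\{m\}$ contributes $m$. A pair taken in the order $t+1,t$, and a triple taken in the order $k+1,k+2,k$, have the blocks
\[
\begin{pmatrix}0&\frac1t\\[2pt] \frac1{t+1}&\frac1{t+1}\end{pmatrix},
\qquad
\begin{pmatrix}0&\frac1k&0\\[2pt] 0&\frac1{k+1}&\frac1{k+1}\\[2pt] \frac1{k+2}&\frac1{k+2}&\frac1{k+2}\end{pmatrix}.
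\]
The pair contributes the roots $y_\pm$ of $y^2+ty-t(t+1)$. For $t\ge4$,
\begin{equation}\label{eq:pair}
t/2<y_+<t-1,\qquad |y_-|=t+y_+>t+2 .
\end{equation}
The triple contributes the roots of
\[
p_k(y)=y^3+k(2k+3)y-k(k+1)(k+2).
\]
This polynomial is increasing, so it has one real root $\rho_k>0$ and two roots $m_ke^{\pm i\theta}$ with $0<\theta<\pi$. Comparing coefficients,
\[
2m_k\cos\theta=-\rho_k,\qquad m_k^2=\rho_k^2+k(2k+3),\qquad \rho_km_k^2=k(k+1)(k+2).
\]

{\bf Claim A:} $\theta/\pi$ is irrational.

The number $c=4\cos^2\theta=\rho_k^2/m_k^2=\rho_k^3/(k(k+1)(k+2))$ lies in $(0,1)$. Suppose $\theta/\pi$ is rational. Then $c$ is an algebraic integer all of whose conjugates are real. It is not an integer, so it is irrational. Hence $\rho_k$ is irrational and $p_k$ is irreducible. Then $m_k^3e^{3i\theta}/(k(k+1)(k+2))$ is a conjugate of $c$, and so is real. This forces $c=1$, a contradiction.

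{\bf Claim B:} We have $m_1=\sqrt6$ and $4<m_2<5$. For $k\ge2$ we have $k+2<m_k<m_{k-1}+3$.

The first two statements follow from $\rho_1=1$ and $\sqrt2<\rho_2<2$. For $k\ge3$ we have $k(2k+3)>(k+2)^2$, which gives the lower bound. Next, $p_k(k)\ge0$, so $u=\rho_k/k\le1$, and
\[
u^3+2u-1-3(1-u)/k-2/k^2=0 .
\]
For $u\le1$ the left side increases in both $u$ and $k$. So $u$ decreases with $k$, and so does $m_k/k=(u^2+2+3/k)^{1/2}$. Hence $m_k-m_{k-1}\le m_{k-1}/(k-1)\le\sqrt6<3$. This proves Claim B.

Each $h_j$ will have exactly one triple. Passing from $\R^N$ to $V$ removes the eigenvalue $1$. So we need exactly $j$ real reciprocals of modulus less than $m_k$, and the rest of modulus greater than $m_k$. Put $t=j+2$.

If $t\in\{3,4,N\}$, take the triple at $k=j$ and singletons elsewhere. The smaller reciprocals are $1,\dots,k-1$ and $\rho_k$. Any remaining singletons exceed $m_k$, by Claim B.

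If $5\le t<N$, let $k$ be least with $m_k>t-1$. Claim B gives $2\le k\le t-3$ and $m_k<t+2$. Take the triple at $k$, the pair at $t$, and singletons elsewhere. By (\ref{eq:pair}), the smaller reciprocals are $\rho_k$, $y_+$, and the $t-4$ singletons below $t$. There are $j$ of them, and the others have modulus at least $t+2$. \qed

For later use, note that in the last case
\begin{equation}\label{eq:distinct}
\rho_k<\frac{(k+1)(k+2)}{2k+3}<\frac t2<y_+<|y_-| .
\end{equation}

{\bf Step 3: Filling the circles.} Fix $j$ and put $g=h_j^2$. For $i\ne j$, an eigenvalue of $\Lambda^ig$ of maximal modulus involves both members of the complex pair or neither. So all such eigenvalues equal one positive number. If the Pl\"ucker vector of $F_i$ has a nonzero component in its generalized eigenspace, then $g^mF_i$ converges. For $i=j\pm1$ the limit is the sum $E_i$ of the spectral subspaces of the first $i$ eigenvalues; we put $E_0=0$ and $E_n=V$.

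On $\Lambda^jV$ the dominant spectral subspace is a plane, on which $g$ is conjugate to a multiple of an irrational rotation. Its lines represent the subspaces between $E_{j-1}$ and $E_{j+1}$. If $F_j$ has a nonzero component in this plane, then $g^mF_j$ accumulates on all of them. Thus the closure of the forward $g$-orbit of $F$ contains a $j$-circle whenever $F$ is in a certain nonempty Zariski open set. By Lemma \ref{lem:zariski}, every $S$-orbit meets that set.

Let $\mathcal M$ be a minimal nonempty closed $S$-invariant set of flags. The flags whose $j$-circle lies in $\mathcal M$ form a closed invariant subset of $\mathcal M$. We have shown that it is nonempty, so it equals $\mathcal M$. This holds for every $j$.

Any two flags come from two orderings of one basis. Exchanging adjacent basis vectors moves a flag along a $j$-circle. So $\mathcal M$ contains every flag, and Proposition \ref{prop:flags} follows. \qed

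\section{Proof of Proposition \ref{prop:diag}}\label{sec:diag}

{\bf Outline of the proof.} We divide the vertices into groups that are permuted independently. In Step 1 the first group is made to contract quickly, so that $r$ later groups supply the largest eigenvalues. In Step 2 we learn to prescribe the contraction of each of these groups with small relative error. Step 3 suppresses the interaction between the groups.

{\bf Step 1: The groups.} Put $b=\lceil100\,r\log r\rceil$ and $a=rb$. Since $r\ge5$, we have $100\,r^2\log r\le a\le101\,r^2\log r$ and $\log a<6\log r$. So $2a<N$ and $16r^2\log a<a-1$. Fix numbers with
\[
\frac1a<\sqrt{\frac{\log a}{a-1}}<\gamma<\kappa<\gamma'<\frac1{4r}.
\]
Split $\{1,\dots,N\}$ into consecutive intervals $I_0,I_1,\dots,I_r,I_{r+1}$ of lengths $a,b,\dots,b,N-2a$. A {\bf block word} uses only permutations that preserve these intervals and fix $I_{r+1}$ pointwise.

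Identify $V$ with $V_0\oplus\dots\oplus V_{r+1}$, where $V_0$ consists of the zero-sum vectors on $I_0$ and $V_i=\R^{I_i}$ for $i\ge1$. Block words preserve each $V_{\ge i}=V_i\oplus\dots\oplus V_{r+1}$. The diagonal block on $V_i$ depends only on the permutations used on $I_i$. So words of the same length, chosen separately for the groups, combine into a block word.

On $V_0$ the letters are $B_0P_\sigma$, the subdivision matrices for $a$ vertices. In Hilbert--Schmidt norm,
\[
\|B_0\|^2\le\sum_{k=1}^a\frac1k-1\le\log a .
\]
For any operator $A$ on $V_0$, irreducibility shows that the average of $P_\sigma AA^TP_\sigma^T$ over $\sigma$ is $\|A\|^2I/(a-1)$. So some $\sigma$ satisfies
\[
\|B_0P_\sigma A\|^2\le\frac{\log a}{a-1}\,\|A\|^2 .
\]
By iteration, for every large $L$ there is a word of length $L$ on $V_0$ of norm at most $\gamma^L$. The same bound holds on $V_{r+1}$, where the only letter has spectral radius less than $1/a$.

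Now fix $1\le i\le r$, and let $k$ be the first index of $I_i$. On $V_i$ the letters are the nonnegative invertible matrices $CP_\sigma$. Here $C$ is lower triangular, with entries $1/(k+s-1)$ on and below the diagonal in row $s$. Let $R$ be the letter of the order-reversing permutation:
\[
R_{sl}=\frac1{k+s-1}\ \text{ if }s+l\ge b+1,\qquad R_{sl}=0\ \text{ otherwise.}
\]
All entries of $R^2$ are positive. The principal submatrix of $R$ on the last $\lceil b/2\rceil$ indices has all entries at least $1/(2a)$. So the Perron eigenvalue $\alpha$ of $R$ is at least $1/(4r)$, and
\begin{equation}\label{eq:range}
1/k<\gamma<\gamma'<\alpha .
\end{equation}
Let $\Pi_i=u\otimes v$ be the Perron projection of $R$, with $u,v$ positive and $v(u)=1$.

{\bf Step 2: Tuning one group.}

\begin{lemma}\label{lem:tune}
Let $t_L\in[\gamma^L,\gamma'^L]$ for all large $L$. There are words $W_L$ of length $L$ on $V_i$ such that $W_L/t_L\to\Pi_i$.
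\end{lemma}

{\bf Proof.} Define the {\bf cost} $c(W)$ of a word of length $|W|$ by $v(Wu)=\alpha^{|W|}e^{-c(W)}$. The ratios of the entries of $(R/\alpha)^q$ to those of $\Pi_i$ tend to $1$, and all words are nonnegative. So for fixed $s$, as $q_0,\dots,q_s\to\infty$,
\begin{equation}\label{eq:add}
R^{q_0}W_1R^{q_1}\cdots W_sR^{q_s}=(1+o(1))\,\alpha^Le^{-c(W_1)-\dots-c(W_s)}\,\Pi_i .
\end{equation}
This holds entry by entry and uniformly in $W_1,\dots,W_s$, where $L$ is the total length.

We first show that the costs generate a dense subgroup of $\R$. Suppose instead that it is discrete. For words $W,W'$ we have $c(WR^qW')\to c(W)+c(W')$, so equality holds for large $q$. That is,
\[
v\big(W(R/\alpha)^qW'u\big)-v(Wu)\,v(W'u)=0
\]
for large $q$. The left side satisfies the linear recurrence given by the characteristic polynomial of $R/\alpha$, whose constant term is nonzero. So it also vanishes at $q=0$.

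Thus $W\mapsto v(Wu)$ is multiplicative on the linear span of the words. This algebra contains $C^{-1}$, hence every permutation matrix. The numbers $v(P_\sigma u)$ are then positive roots of unity, so all equal $1$. Comparing permutations that differ by a transposition shows that $u$ or $v$ is constant. But neither the row sums nor the column sums of $R$ are constant. This contradiction proves density.

Let $\delta>0$. By density there are two finite lists of words with total costs $c_0$ and $c_0+\eta$, where $0<\eta<\delta$. The eigenvalues of $C$ are distinct and the largest is its first diagonal entry $1/k$, so
\[
c(C^p)=p\log(\alpha k)+O(1).
\]
Let $K$ bound the increments of this sequence, and fix an integer $s>K/\eta$.

The cost we want is $\tau_L=L\log\alpha-\log t_L$, which tends to infinity. Let $p$ be largest with $c(C^p)\le\tau_L-sc_0$. Take $C^p$ together with $s$ lists, each of one of the two kinds. For a suitable number of lists of the second kind, the total cost is within $\delta$ of $\tau_L$.

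By (\ref{eq:range}), $p/L$ stays below a constant less than $1$. The unused length therefore tends to infinity. Distribute it among long powers of $R$ as in (\ref{eq:add}). Letting $\delta\to0$ slowly proves the lemma. \qed

{\bf Step 3: Separating the groups.} Fix an integer $d$ with $(0.6)^d<\kappa$. For large $\ell$, use Lemma \ref{lem:tune} to choose block words $A^+$ and $A^-$ of length $\ell$ whose diagonal blocks on $V_i$ are
\[
2^{\pm i}\kappa^\ell\,(\Pi_i+o(1)),\qquad 1\le i\le r .
\]
By Step 1 their blocks on $V_0$ and $V_{r+1}$ can be taken to be $o(\kappa^\ell)$. Then $A^\pm$ has simple positive eigenvalues $\alpha_i^\pm=(1+o(1))2^{\pm i}\kappa^\ell$, and its other eigenvalues are $o(\kappa^\ell)$. Fix $\ell$ so large that the blocks on $V_1,\dots,V_r$ are positive and the following hold.
\\(a) Each number $\kappa\,\big(\kappa^{2\ell}/(\alpha_i^-\alpha_i^+)\big)^d$ lies in $(\gamma,\gamma')$.
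\\(b) The product of an eigenvalue of $A^-$ and an eigenvalue of $A^+$ has modulus less than $0.6\,\kappa^{2\ell}$, except for the products $\alpha_l^-\alpha_i^+$ with $l\le i$.

Let $x_i^\pm\otimes y_i^\pm$ be the spectral projection of $A^\pm$ for $\alpha_i^\pm$. By triangularity $x_i^+\in V_{\ge i}$, and $y_l^-$ vanishes on $V_{\ge l+1}$. The $V_i$-component $\bar x_i$ of $x_i^+$ and the restriction $\bar y_i$ of $y_i^-$ to $V_i$ are Perron eigenvectors of positive matrices. We normalize them to be positive. For any block word $W$, with diagonal blocks $W_{ii}$,
\[
y_l^-(Wx_i^+)=0\quad(l<i),\qquad y_i^-(Wx_i^+)=\bar y_i(W_{ii}\bar x_i).
\]
All words have uniformly bounded norm, since they come from stochastic matrices. So (b) gives, uniformly in $W$,
\begin{equation}\label{eq:sandwich}
(A^-)^mW(A^+)^m=\sum_{i=1}^r(\alpha_i^-\alpha_i^+)^m\,\bar y_i(W_{ii}\bar x_i)\;x_i^-\otimes y_i^+
+O\big((0.6\,\kappa^{2\ell})^m\big).
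\end{equation}

Let $D_1,\dots,D_r>0$ be given, and put $m=dL$. By (a) and Lemma \ref{lem:tune} there are block words $W$ of length $L\to\infty$ with
\[
W_{ii}=D_i\,\kappa^L\Big(\frac{\kappa^{2\ell}}{\alpha_i^-\alpha_i^+}\Big)^m(\Pi_i+o(1)).
\]
Divide (\ref{eq:sandwich}) by $\kappa^{2\ell m+L}$. The error tends to zero by the choice of $d$. Hence
\[
\sum_{i=1}^rD_i\;\bar y_i(\Pi_i\bar x_i)\;x_i^-\otimes y_i^+\in\Sigma .
\]
The constants $\bar y_i(\Pi_i\bar x_i)$ are positive. The $x_i^-$ are independent, as are the $y_i^+$, because they belong to distinct eigenvalues. Let $X$ have columns $\bar y_i(\Pi_i\bar x_i)\,x_i^-$ and let $Y$ have rows $y_i^+$. This proves Proposition \ref{prop:diag}. \qed

\section{Proof of Theorem \ref{thm:generic}}\label{sec:generic}

{\bf Outline of the proof.} After a small change of the weights we find a word that is conjugate to a multiple of an orthogonal matrix. As in \cite{BBC,S3}, such a word yields density. Complex eigenvalues at every position are used to equalize the moduli of eigenvalues by Bonatti, D\'iaz and Pujals \cite{BDP}, who can perturb each matrix along an orbit separately. Here only the weights may vary. We therefore solve for all coefficients of the characteristic polynomial at once, using one rotation for each.

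{\bf Step 1: Choosing the weights to perturb.} Write $G=\mathrm{PGL}(V)$. The eigenvalues of $B(\lambda)=M_{\mathrm{id}}(\lambda)$ on $V$ are
\[
\beta_k=\lambda_k/(\lambda_1+\dots+\lambda_k),\qquad k=2,\dots,N,
\]
and they are coordinates on the space of weights. Let $h_j(\lambda)$ be the letter with the permutation chosen in Lemma \ref{lem:rot}.

By Lemma \ref{lem:zariski}, $S$ acts irreducibly on $\slV$ by conjugation. This is an open condition, because Grassmannians are compact. Choose a connected neighborhood $U$ of the equal weights on which it holds. Shrink $U$ so that the $\beta_k$ stay distinct, the complex pair of $h_j$ stays nonreal and separated in modulus from the other eigenvalues, and the inequalities $\rho_k<y_+<|y_-|$ from (\ref{eq:distinct}) persist.

For $\lambda\in U$, irreducibility gives the following fact.

\medskip\noindent
$(*)$ \emph{A closed nondiscrete subgroup of $G$ that contains $S(\lambda)$ contains $\mathrm{PSL}(V)$.}
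\medskip

In particular $S(\lambda)$ is Zariski dense in $G$, since $B(\lambda)$ has infinite order. For each open subset of $\mathrm{PSL}(V)$, the weights for which some word lies in it form an open set. So the set of weights in the theorem is a $G_\delta$, and it remains to show that it is dense.

The diagonal block of $h_j(\lambda)$ on an interval depends only on the $\beta_k$ with $k$ in that interval, and a singleton $\{m\}$ with $m\ge2$ contributes $\beta_m$. So on an open dense subset of $U$, the real eigenvalues of each $h_j$ on $V$ have distinct moduli. Each $\theta_j/\pi$ is analytic on $U$ and irrational at equal weights. Hence it is irrational on a residual set. Finally, the map $(\theta_1,\dots,\theta_{n-1},\beta_2\cdots\beta_N)$ has locally constant rank on an open dense set.

Fix $\lambda^*$ in all these sets. We will find the required weights arbitrarily near $\lambda^*$. Let $Z$ be a small piece, through $\lambda^*$, of the hypersurface on which $\beta_2\cdots\beta_N$ is constant. Let $\mathcal T$ be its tangent space at $\lambda^*$. Then $\dim Z=n-1$, and $\theta=(\theta_1,\dots,\theta_{n-1})$ has constant rank on $Z$. Every nonzero vector of $\mathcal T$ changes some ratio $\beta_k/\beta_l$ to first order.

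{\bf Step 2: The derivatives of words.} The $1$-jets at $\lambda^*$ of maps $Z\to G$ form the irreducible algebraic group $\widehat G=G\ltimes(\slV\otimes\mathcal T^*)$.

{\bf Claim:} The jets of words are Zariski dense in $\widehat G$.

Their Zariski closure is a group whose Lie algebra $\widehat{\mathfrak h}$ projects onto $\slV$. The intersection of $\widehat{\mathfrak h}$ with $\slV\otimes\mathcal T^*$ is a submodule, so it equals $\slV\otimes\mathcal W$ for a subspace $\mathcal W\subset\mathcal T^*$. We must show $\mathcal W=\mathcal T^*$.

Suppose that a vector $\xi\ne0$ is annihilated by $\mathcal W$. Evaluating derivatives on $\xi$ maps $\widehat{\mathfrak h}$ onto the graph of a derivation of $\slV$. This derivation is inner. So after a change of basis depending on $\lambda$, the graph is $\slV\ltimes0$. Its normalizer in $G\ltimes\slV$ is $G\ltimes0$. Hence in the new basis every word has derivative zero in $G$ along $\xi$. The ratios of the eigenvalues of $B(\lambda)$ are then stationary along $\xi$. This contradicts Step 1 and proves the claim.

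{\bf Step 3: The characteristic polynomial of a long word.} For words $A_1,\dots,A_{n-1}$, to be chosen shortly, put
\[
w=A_1h_1^{k_1}A_2h_2^{k_2}\cdots A_{n-1}h_{n-1}^{k_{n-1}} .
\]
For $l\ne j$, the operator $\Lambda^jh_l$ has a simple dominant real eigenvalue $r_{lj}$. Let $E_{lj}$ be its spectral projection. The operator $\Lambda^jh_j$ has a dominant pair $r_{jj}e^{\pm i\theta_j}$ with $r_{jj}$ real. Let $E_{jj}$ be the complex spectral projection for $r_{jj}e^{i\theta_j}$. As all $k_l\to\infty$, uniformly near $\lambda^*$,
\begin{equation}\label{eq:trace}
\frac{\tr\Lambda^jw}{\prod_lr_{lj}^{k_l}}=2\operatorname{Re}\big(e^{ik_j\theta_j}z_j\big)+o(1),
\end{equation}
where
\[
z_j=\tr\big((\Lambda^jA_1)E_{1j}\cdots(\Lambda^jA_{n-1})E_{n-1,j}\big).
\]
Write $\psi_j=\arg z_j$ and $\psi=(\psi_1,\dots,\psi_{n-1})$. We want, at $\lambda^*$ and with differentials taken on $\mathcal T$,
\begin{equation}\label{eq:transverse}
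z_1\cdots z_{n-1}\ne0,\qquad d\theta(\mathcal T)+d\psi(\ker d\theta)=\R^{n-1}.
\end{equation}

This is a Zariski open condition on the jets of the $A_l$ in $\widehat G$. To see that it is nonempty, allow the $A_l$ to be arbitrary smooth maps into $\GL(V)$. The $E_{lj}$ have rank one, so $z_j$ is a product of matrix coefficients of the irreducible representation $\Lambda^jV$. It is therefore nonzero for generic values $A_l(\lambda^*)$.

Now multiply $A_l$ on the right by the map that commutes with $h_l(\lambda)$, rotates the plane of its complex pair by an angle $\omega_l(\lambda)$, and fixes its real eigenvectors. This multiplies $z_l$ by $e^{i\omega_l}$ and leaves the other $z_j$ unchanged. So $d\psi$ can be prescribed freely, and (\ref{eq:transverse}) can be met.

By Step 2 it can be met by words. Translates of a Zariski dense set are Zariski dense, so we may also require $A_1$ to begin with a fixed word containing every letter. Fix such $A_l$.

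{\bf Step 4: Solving the equations.} By the constant rank theorem there are coordinates $(u,v)$ on $Z$, centered at $\lambda^*$, in which $\theta$ is an immersion depending only on $u$. Either group of coordinates may be empty. By (\ref{eq:transverse}), the map
\[
\Psi(x,v)=D\theta(0)\,x+\psi(0,v)-\psi(0,0)
\]
is a local diffeomorphism of $\R^{n-1}$ at $0$. Let $\mathcal B$ be an arbitrarily small closed ball about $0$ on which $\Psi$ is an embedding, $|\Psi|<1$, and all $z_j(0,v)\ne0$.

Each $\theta_j(0)/\pi$ is irrational. So there are integers $l_j\ge0$ with
\[
l_j\theta_j(0)+\psi_j(0,0)\equiv-\pi/2+\varepsilon_j\pmod{2\pi},
\]
where $\varepsilon=(\varepsilon_j)$ is so small that $-\varepsilon\in\Psi(\operatorname{int}\mathcal B)$. Let $m\to\infty$ along a sequence for which $m\theta(0)\to0$ modulo $2\pi$. Put $k_j=m+l_j$, and take the weights with coordinates $(x/m,v)$. Then the left sides of (\ref{eq:trace}) converge, uniformly for $(x,v)\in\mathcal B$, to
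\begin{equation}\label{eq:limit}
2\,|z_j(0,v)|\,\sin\big(\Psi_j(x,v)+\varepsilon_j\big),\qquad j=1,\dots,n-1 .
\end{equation}
This map has exactly one zero in $\mathcal B$. The zero is interior and nondegenerate, so the Brouwer degree is $\pm1$.

Pass to a subsequence on which $\det w$ has constant sign. Since $n\ge3$, there is an orthogonal matrix $O$ with distinct eigenvalues, infinite order, and determinant of that sign. The eigenvalues of $h_l$ do not all have the same modulus, so $|r_{lj}|>|\det h_l|^{j/n}$. Hence $|\det w|^{j/n}/\prod_lr_{lj}^{k_l}\to0$ uniformly. Consider the equations
\[
\tr\Lambda^jw-|\det w|^{j/n}\tr\Lambda^jO=0,\qquad j=1,\dots,n-1 .
\]
After division by $\prod_lr_{lj}^{k_l}$, their left sides also converge uniformly to (\ref{eq:limit}). By invariance of the degree they have a solution for large $m$. It gives weights $\lambda$, as close to $\lambda^*$ as we wish, at which $|\det w|^{-1/n}w$ has the characteristic polynomial of $O$ and so is conjugate to $O$.

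{\bf Step 5: Density.} At these weights, the closure in $G$ of the positive powers of $w$ is an infinite compact group. So the closure of $S(\lambda)$ contains $w^{-1}$. Every letter $M$ occurs in $w$, and $w=w'Mw''$ gives $M^{-1}=w''w^{-1}w'$. Thus the closure of $S(\lambda)$ is a group, and it is not discrete. By $(*)$ it contains $\mathrm{PSL}(V)$, which acts transitively on the shapes of rank $n$. This completes the proof of Theorem \ref{thm:generic}. \qed

\end{document}
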